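# The relative index theorem from a single parametrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Bandara's relative index theorem for complete first-order elliptic operators. We write down one self-adjoint parametrix and take the supertrace of its remainder. This gives the Fredholm property and the local index formula together. The only estimate to be proved is an integration by parts on a compact set. The proof needs no boundary value problems, no surgery, no elliptic extension of the operator to a closed manifold, and no heat kernel estimates at infinity. It also removes the hypothesis of a separating hypersurface.

## 1. The theorem

Manifolds are $n$-dimensional, have no boundary, and carry a smooth positive density. Bundles are Hermitian. A *test section* is a smooth compactly supported section, and $\dagger$ denotes the formal adjoint.

Let $D:C^\infty(M,E)\to C^\infty(M,F)$ be a first-order elliptic differential operator. We give it the domain $\{u\in L^2: Du\in L^2\}$. It is *complete* if the compactly supported elements of this domain are dense in the graph norm.

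Operators $D_i$ on $(M_i,\mu_i)$, $i=1,2$, *agree outside* compact sets $K_i\subset M_i$ if some diffeomorphism $M_1\setminus K_1\to M_2\setminus K_2$, covered by unitary bundle isomorphisms, carries $\mu_1$ to $\mu_2$ and $D_1$ to $D_2$. We then identify both complements with one manifold $U$.

The integrand in the theorem is defined by the classical heat expansion ([Gi, Lemma 1.7.4], [ABP]).

**(H)** *Let $\Delta$ be a nonnegative, formally self-adjoint, second-order differential operator with positive definite principal symbol on a closed manifold. Then, uniformly in $x$ as $t\to0$,*
$$\operatorname{tr}e^{-t\Delta}(x,x)=\sum_{k=-n}^{0}t^{k/2}a_k(x,\Delta)+O(t^{1/2}).$$
*The $a_k$ are smooth in $x$ and depend only on the jets at $x$ of $\Delta$ and the density.*

Since the coefficients are local, we can define on any $M$
$$\alpha_{k,D}(x)=a_k(x,D^\dagger D)-a_k(x,DD^\dagger).$$
Indeed, over any relatively compact open $V\subset M$, the operator $D^\dagger D\oplus DD^\dagger$ agrees with some $\Delta=\Delta^+\oplus\Delta^-$ as in (H). We call $\Delta$ a *closed model over $V$*. To get one, take a real test function $\theta$ equal to $1$ on $V$. Extend the bundles and density to the double of a compact smooth neighbourhood of $\operatorname{supp}\theta$, and put
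$$\Delta=\theta\,(D^\dagger D\oplus DD^\dagger)\,\theta+(1-\theta)\nabla^\dagger\nabla(1-\theta),$$
using any Riemannian metric and any direct sum connection $\nabla$.

**Theorem.** *Let $D_1,D_2$ be complete first-order elliptic operators that agree outside compact sets $K_1,K_2$. Then $D_1$ is Fredholm if and only if $D_2$ is, and in that case*
$$\operatorname{ind}D_1-\operatorname{ind}D_2=\int_{K_1}\alpha_{0,D_1}\,d\mu_1-\int_{K_2}\alpha_{0,D_2}\,d\mu_2 .$$

This contains Bandara's theorem [Ba, Theorem 1.1], which assumes in addition a compact separating hypersurface. There the integrand is defined as the constant term in the expansion of
$$\operatorname{tr}e^{-t\tilde D_i^*\tilde D_i}(x,x)-\operatorname{tr}e^{-t\tilde D_i\tilde D_i^*}(x,x),$$
where $\tilde D_i$ is an elliptic extension of $D_i$ from near $K_i$ to a closed manifold. By (H), this equals our $\alpha_{0,D_i}$ on $K_i$ for every such extension. We do not need to construct one.

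## 2. Earlier proofs, and what is new

There are four known approaches.

**Spliced parametrices.** Gromov and Lawson [GL, Theorem 4.18] proved the original theorem for generalised Dirac operators. They splice interior parametrices with a Green operator at infinity, and identify the result with a difference of indices on closed manifolds. Anghel [An] extended the method to essentially self-adjoint first-order elliptic operators on complete Riemannian manifolds.

**Relative heat traces.** Donnelly [Do], Borisov–Müller–Schrader [BMS], Bunke [Bu1] and Lesch [Le1, Chapter III] prove relative McKean–Singer formulas. These require control of heat kernels at infinity. Lesch, for example, obtains it from finite propagation speed under a growth condition on the symbol.

**Boundary value problems.** Bär and Ballmann [BB, Theorem 1.21] treat Dirac-type operators. Bandara [Ba] treats the general case using the theory of [BBa]. His proof passes through bisectorial boundary operators, graphical decompositions, deformation of boundary conditions, a splitting theorem and a doubling.

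**Cutting and pasting.** The shortest route I know uses Bunke's unitary [Bu2], which Fries [Fr] freed from $KK$-theory and extended to a wide class of operators. To obtain the Theorem this way, one takes four steps:

1. Extend $D_1$ elliptically from near $K_1$ to a closed manifold.
2. Build a second closed manifold by surgery.
3. Prove an identity among the four indices.
4. Apply the heat formula for the index on the two closed manifolds.

For Dirac-type operators step 1 is routine and this route is short. For general operators step 1 takes work. Reflection fails: a first-order elliptic operator between line bundles orients a surface, so $\bar\partial$ on a disc cannot be joined to its mirror image. The usual remedy, joining $D$ to its adjoint, uses a self-adjoint tangential symbol. In [Fr, Theorem 1.2] the extension is a hypothesis, with the remark that the symbol can be extended over a double. To reach the heat coefficient from there, one still needs a *differential* extension or pseudodifferential heat asymptotics.

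**The present proof.** In the notation of §§3–4, everything follows from the parametrix
$$Q_i=P_i+\varphi\,(G-P_i)\,\varphi,\qquad P_i=\int_0^tH_ie^{-sH_i^2}\,ds .$$
Here $G$ is the Green operator on $M_1$ and $\varphi$ is a cut-off on $U$. To my knowledge this derivation is new. Three features make it short.

- $P_i$ is formed on the non-compact manifold itself. The remainder therefore displays the heat operator directly, and $D_i$ is never extended, cut or glued.
- $Q_i$ is self-adjoint. One application of the Leibniz rule therefore gives both the Fredholm property and the index.
- The contribution from infinity is the same operator for $i=1$ and $i=2$. It cancels without being evaluated.

Besides (H), which is needed to state the theorem, we use only interior elliptic regularity and basic Hilbert space theory.

The ingredients are classical. Comparing traces of spliced parametrices is the idea of [GL]. The heat parametrix is standard; Hochs, Wang and Wang [HWW], for example, splice the heat parametrix of a double with an inverse on a cylinder. Lemma 1 is a form of Calderón's trace formula (cf. [Hö, §19.1]). Lemma 2 is Kac's principle of not feeling the boundary (cf. [Le2, §3]), obtained here from Caccioppoli's inequality. Both lemmas are proved below.

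## 3. Two lemmas

On $E\oplus F$ put
$$H=\begin{pmatrix}0&D^\dagger\\ D&0\end{pmatrix},\qquad \gamma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \operatorname{Str}A=\operatorname{Tr}(\gamma A).$$
Suppose $D$ is complete. By elliptic regularity, a compactly supported element of its domain has one derivative in $L^2$, so it is a graph limit of test sections. Thus the minimal and maximal extensions of $D$ coincide. Taking adjoints, the same holds for $D^\dagger$.

Hence $H$ is self-adjoint on $\{u\in L^2:Hu\in L^2\}$, and the test sections form a core. It is Fredholm exactly when $D$ is. In that case $\operatorname{ind}D$ is the supertrace of the orthogonal projection onto $\ker H$.

**Lemma 1.** *Let $Q$ be a bounded self-adjoint operator with range in $\operatorname{dom}H$, and suppose $R=1-HQ$ is trace class. Then $D$ is Fredholm and $\operatorname{ind}D=\operatorname{Re}\operatorname{Str}R$.*

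*Proof.* The range of $H$ contains that of $1-R$, so it is closed and of finite codimension. Since $H$ is self-adjoint, it is Fredholm. The projection $\Pi$ onto $\ker H$ satisfies $\Pi R=\Pi$, so $\operatorname{Str}(\Pi R)=\operatorname{ind}D$.

Let $p_N$ be the spectral projection of $H^2$ for $[1/N,N]$. It commutes with $\gamma$. On its range, $H$ restricts to a bounded invertible self-adjoint operator $h$ that anticommutes with $\gamma$. Put $q=p_NQp_N$. On that range, $r=p_NRp_N$ equals $1-hq$, so
$$r^*=1-qh=h^{-1}rh .$$
Conjugation by $h$ reverses the sign of the supertrace. Therefore $\overline{\operatorname{Str}r}=-\operatorname{Str}r$, that is, $\operatorname{Re}\operatorname{Str}(p_NR)=0$. As $N\to\infty$, $p_N\to1-\Pi$ strongly, so $p_NR\to(1-\Pi)R$ in trace norm. Hence $\operatorname{Re}\operatorname{Str}((1-\Pi)R)=0$. ∎

Write $\|\cdot\|_1$ for the trace norm and $1_L$ for multiplication by the indicator function of $L$. Let $H$ be first-order elliptic on a manifold $V$. For each compact $L\subset V$ there are a compact $L'\subset V$ and a constant $c$ such that
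$$\|1_LA\|_1\le c\sum_{k=0}^{n+1}\|1_{L'}H^kA\| \tag{1}$$
for every bounded operator $A$ on $L^2(V)$ for which the right side is finite.

To see this, take a test function $\eta$ equal to $1$ on $L$, and let $L'$ be a compact neighbourhood of its support. By the interior elliptic estimate, the right side bounds $\eta A$ as a map into the Sobolev sections of order $n+1$ supported in $\operatorname{supp}\eta$. The inclusion of that space in $L^2$ is trace class, because $\sum_{\xi\in\mathbb Z^n}(1+|\xi|)^{-n-1}<\infty$.

In particular, when $D$ is complete, (1) and the spectral theorem show that
$$1_Le^{-tH^2}\ \text{ and its adjoint }\ e^{-tH^2}1_L\ \text{ are trace class for compact $L$ and $t>0$.} \tag{2}$$

**Lemma 2.** *Let two manifolds $Y_1,Y_2$ share an open set $V$, with the same density and bundle over $V$. Let $\Delta_j$ be a nonnegative self-adjoint extension of a differential operator defined on the test sections of $Y_j$. Suppose both differential operators equal $H^2$ on $V$, where $H$ is first-order, elliptic and formally self-adjoint on $V$. Define $W(t)$ on $L^2(V)$ by*
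$$W(t)u=(e^{-t\Delta_1}u)|_V-(e^{-t\Delta_2}u)|_V .$$
*Then for every compact $L\subset V$ and every $k\ge0$ there is a constant $c$ with*
$$\|1_LH^kW(t)\|\le c\,t^{1/2}\qquad(0<t\le1).$$

*Proof.* By density it suffices to estimate $w(t)=W(t)u$ for a test section $u$ on $V$. Such a $u$ lies in the domain of every power of $\Delta_j$. By elliptic regularity, $w$ is therefore smooth on $[0,\infty)\times V$. Each $v=H^kw$ satisfies $\partial_tv=-H^2v$ and $v(0)=0$.

For a real test function $\eta$ on $V$, the commutator $[H,\eta]$ is a compactly supported bundle map. Integration by parts gives
$$\begin{aligned}
\frac{d}{dt}\|\eta v\|^2&=-2\|\eta Hv\|^2-4\operatorname{Re}\langle\eta Hv,[H,\eta]v\rangle\\
&\le-\|\eta Hv\|^2+4\|[H,\eta]v\|^2 .
\end{aligned}$$
Since $v(0)=0$, it follows that
$$\int_0^1\|\eta Hv\|^2\,dt\le4\int_0^1\|[H,\eta]v\|^2\,dt .$$
Starting from $\|w(t)\|\le2\|u\|$, induction on $k$ gives, for all compact $L\subset V$,
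$$\int_0^1\|1_LH^kw\|^2\,dt\le c_{k,L}\|u\|^2 .$$
Now apply the Cauchy–Schwarz inequality to $H^kw(t)=-\int_0^tH^{k+2}w(s)\,ds$. ∎

## 4. Proof of the theorem

Let $H_i$ be the self-adjoint operator associated with $D_i$, and write $H$ for their common differential expression on $U$. We regard $L^2(U)$ as a subspace of both $L^2(M_1)$ and $L^2(M_2)$. Operators on $L^2(U)$ are extended by zero, which does not change their traces.

### Step 1. The cut-off

Choose real test functions $\rho_i$ on $M_i$ equal to $1$ near $K_i$. Put
$$\varphi=1-\rho_1\rho_2\ \text{ on }U,\qquad \varphi=0\ \text{ on }K_1\text{ and }K_2 .$$
On each $M_i$, the bounded function $1-\varphi$ vanishes outside the compact set $\operatorname{supp}\rho_i$. Each $d\rho_i$ has compact support in $U$. Hence $C=[H,\varphi]$, computed on $U$, is a bundle map with compact support in $U$.

We claim that for all $i,j\in\{1,2\}$,
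$$u\in\operatorname{dom}H_j\quad\Longrightarrow\quad \varphi u\in\operatorname{dom}H_i\ \text{ and }\ H_i(\varphi u)=\varphi H_ju+Cu. \tag{3}$$
On $U$, write $\varphi u=v_1+v_2$ with $v_1=(1-\rho_1)u$ and $v_2=(1-\rho_2)\rho_1u$. Both $v_l$ and $Hv_l$ lie in $L^2(U)$, and $v_l$ vanishes near $K_l$. So $v_l\in\operatorname{dom}H_l$, and by completeness it is a graph limit of test sections on $M_l$.

Multiply these test sections by $1-\rho$, where $\rho$ is a test function on $M_l$ equal to $1$ near $K_l$ with $\rho v_l=0$. This exhibits $v_l$, and hence $\varphi u$, as a graph limit of test sections on $U$. On such sections $H_1=H_2$, so (3) follows from the Leibniz rule on $U$.

### Step 2. The parametrix

By symmetry we may assume that $D_1$ is Fredholm. Let $\Pi$ be the projection onto $\ker H_1$; it has finite rank. Let $G$ be the inverse of $H_1$ on $(\ker H_1)^\perp$, extended by zero. For $0<t\le1$ put
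$$P_i=\int_0^tH_ie^{-sH_i^2}\,ds .$$
By the spectral theorem, $G$ and $P_i$ are bounded and self-adjoint, their ranges lie in $\operatorname{dom}H_1$ and $\operatorname{dom}H_i$ respectively, and
$$H_1G=1-\Pi,\qquad H_iP_i=1-e^{-tH_i^2},\qquad G-P_1=e^{-tH_1^2}G. \tag{4}$$

The operator $\varphi G\varphi$ acts on $L^2(U)$, so for both values of $i$ we can define on $L^2(M_i)$
$$Q_i=P_i+\varphi G\varphi-\varphi P_i\varphi .$$
It is bounded and self-adjoint. By (3) its range lies in $\operatorname{dom}H_i$, and
$$H_iQ_i=(1-e^{-tH_i^2})+\varphi(1-\Pi)\varphi+CG\varphi-\varphi(1-e^{-tH_i^2})\varphi-CP_i\varphi .$$
Using the last identity in (4), we rewrite this as
$$1-H_iQ_i=\underbrace{e^{-tH_i^2}-\varphi e^{-tH_i^2}\varphi}_{A_i}\;+\;\underbrace{CP_i\varphi-CP_1\varphi}_{B_i}\;+\;\underbrace{\varphi\Pi\varphi-Ce^{-tH_1^2}G\varphi}_{Z}. \tag{5}$$

Each of the three terms is trace class.

- We have $A_i=(1-\varphi)e^{-tH_i^2}+\varphi e^{-tH_i^2}(1-\varphi)$, which is trace class by (2). By cyclicity of the trace, $\operatorname{Str}A_i$ is the real number $\operatorname{Str}(\chi e^{-tH_i^2})$, where $\chi=1-\varphi^2$.
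- We have $B_1=0$ and $B_2=-C\big(\int_0^tHW(s)\,ds\big)\varphi$, where $W$ is the operator of Lemma 2 for $\Delta_j=H_j^2$ and $V=U$. Since $C$ has compact support in $U$, Lemma 2 and (1) give $\|B_2\|_1=O(t^{3/2})$.
- The operator $Z$ is trace class by (2) and because $\Pi$ has finite rank. It acts on $L^2(U)$ and does not depend on $i$.

Lemma 1 now applies for both values of $i$. In particular, $D_2$ is Fredholm. When we subtract the two index formulas, $Z$ cancels:
$$\operatorname{ind}D_1-\operatorname{ind}D_2=\operatorname{Str}(\chi e^{-tH_1^2})-\operatorname{Str}(\chi e^{-tH_2^2})+O(t^{3/2}). \tag{6}$$

### Step 3. The constant term

Fix $i$, and let $\Delta$ be a closed model over a relatively compact open set $V\subset M_i$ containing $\operatorname{supp}\rho_i$. The function $\chi$ is bounded and vanishes outside $\operatorname{supp}\rho_i$. Apply Lemma 2 to the pair $H_i^2,\Delta$, then use (1) and (H):
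$$\begin{aligned}
\operatorname{Str}(\chi e^{-tH_i^2})&=\operatorname{Str}(\chi e^{-t\Delta})+O(t^{1/2})\\
&=\sum_{k=-n}^{0}t^{k/2}\int_{M_i}\chi\,\alpha_{k,D_i}\,d\mu_i+O(t^{1/2}).
\end{aligned}$$
Insert this in (6). On $U$ we have $\alpha_{k,D_1}=\alpha_{k,D_2}$ and $\mu_1=\mu_2$, so the integrals over $U$ cancel. On $K_i$ we have $\chi=1$. Therefore
$$\operatorname{ind}D_1-\operatorname{ind}D_2=\sum_{k=-n}^{0}t^{k/2}\left(\int_{K_1}\alpha_{k,D_1}\,d\mu_1-\int_{K_2}\alpha_{k,D_2}\,d\mu_2\right)+O(t^{1/2}).$$
The left side does not depend on $t$. Letting $t\to0$ shows that the coefficients with $k<0$ vanish and that the coefficient with $k=0$ equals $\operatorname{ind}D_1-\operatorname{ind}D_2$. ∎
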